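\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\dive}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Eulerian interfaces on irregular deformed configurations]
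{Phase-field approximation of Eulerian interfaces\\ on irregular deformed configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B20, 74N20, 46E35}
\keywords{Elasticity, Eulerian interfaces, Phase transition, Gamma-convergence, Density in Sobolev spaces.}

\begin{document}

\begin{abstract}
We study the sharp-interface limit for hyperelastic multiphase solids whose interfaces are measured after deformation. Convergence was known when the deformation is prescribed on the whole boundary and the deformed body is a Lipschitz domain. We prove that both hypotheses can be deleted in dimension two, and in no other dimension. For $n\ge3$ we obtain convergence for H\"older boundary data of class $W^{1,n-1}$, and we show that the exponent $n-1$ is optimal. Mixed boundary conditions are included, under a standard growth condition on the elastic energy.
\end{abstract}

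\maketitle

\section{Introduction}

The boundary between two phases of an elastic solid is carried along by the deformation, and its energy is naturally computed in the deformed body. \v{S}ilhav\'y \cite{S2,S3} built an existence theory for energies of this kind. In the gradient theory of phase transitions the interface is replaced by a thin layer. On a fixed Lipschitz domain, the passage from layers to interfaces is described by the theorem of Modica and Mortola \cite{M,MM}, and by Baldo's extension to several phases \cite{B}.

Grandi, Kru\v{z}\'ik, Mainini and Stefanelli brought the two theories together, for two phases in \cite{GKMS1} and for any number of phases in \cite{GKMS}. They proved that the sharp and the diffuse model both have minimizers when the deformation is prescribed on a part of the boundary. Their convergence result \cite[Theorem 2.3]{GKMS} has a narrower scope. The deformation must be prescribed on the whole boundary, and the datum must map the body onto a Lipschitz domain. All competitors then share one Lipschitz deformed configuration, on which Baldo's construction applies. The existence theory has since been extended to curvature-dependent interfaces \cite{BKRS} and to cavitation and fracture \cite{BFM}. We are not aware of any later result that removes the two restrictions from the convergence theorem.

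In this paper we ask whether these restrictions are needed. Without them the deformed configuration is an unknown of the problem, and its boundary may have infinite area or touch itself. We first describe the two models.

Let $\Om\subset\R^n$, $n\ge2$, be the reference configuration. For a deformation $y$ we write $\Om^y:=y(\Om)$. The phases are described by a field $\zeta$ on $\Om^y$ with values in the ball $\bbB:=\{z\in\R^h:|z|\le R\}$. The pure phases form a set $P=\{p_1,\dots,p_m\}\subset\bbB$, $m\ge2$, which is the zero set of a continuous potential $\Phi:\R^h\to[0,\infty)$. The elastic energy is
\[
\FF^{\rm bulk}(y,\zeta):=\int_\Om W(\nabla y,\zeta\circ y)\,dx .
\]

\textbf{Sharp-interface model}. Let $U\subset \R^n$ be open, let $\zeta\in BV(U;P)$, and let $E_\alpha:=\{\zeta=p_\alpha\}$. With $\partial^*$ denoting the reduced boundary, we set
\[
\MM_0(\zeta,U):=\frac12\sum_{\alpha,\beta=1}^m d_{\alpha,\beta}\,\HH^{n-1}(U\cap\partial^*E_\alpha\cap\partial^*E_\beta).
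\]
The surface tensions are $d_{\alpha,\beta}:=d_\Phi(p_\alpha,p_\beta)$, where $d_\Phi(z,z')$ is the infimum of $\int_0^1\sqrt{2\Phi(\gamma)}\,|\gamma'|\,dt$ over Lipschitz curves $\gamma:[0,1]\to\bbB$ from $z$ to $z'$. The total energy is
\[
\FF_0(y,\zeta):=\FF^{\rm bulk}(y,\zeta)+\MM_0(\zeta,\Om^y).
\]

\textbf{Diffuse-interface model}. For $\eps>0$ and a field $\zeta$ of class $W^{1,2}$ we set
\[
\MM_\eps(\zeta,U):=\int_U\frac\eps2|\nabla\zeta|^2+\frac1\eps\Phi(\zeta)\,d\xi,
\qquad
\FF_\eps(y,\zeta):=\FF^{\rm bulk}(y,\zeta)+\MM_\eps(\zeta,\Om^y).
\]

Our starting point is a criterion for the interfacial energies alone. Recovery sequences exist for all partitions of an open set $U$ of finite measure \emph{if and only if} $W^{1,2}(U)$ is dense in $W^{1,1}(U)$.

In the plane this density was established for a large class of sets by Giacomini and Trebeschi \cite{GT}, see also \cite{KRZ,KZ}. From it we deduce that for $n=2$ the convergence theorem holds with both restrictions deleted and nothing added.

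For $n\ge3$ we prove the density on $\Om^y$ whenever $y$ has a H\"older trace of class $W^{1,n-1}$. This takes care of the Dirichlet boundary. On the free boundary we produce such a trace by an inner variation, whose cost is controlled by a growth condition going back to Ball \cite{Ball}.

Finally, we show that for $n\ge3$ the unrestricted statement is false. There are boundary data, with traces in $W^{1,s}$ for every $s<n-1$, for which no limit of diffuse minimizers is a sharp minimizer. The reason is a set of positive area across which $W^{1,1}$ functions can jump while $W^{1,2}$ functions cannot. This mechanism is known from removable sets for Sobolev spaces \cite{K}, and it was used in \cite{KRZ} to disprove Sobolev density on topological balls in $\R^3$. Here it has to be realized by a deformation of finite elastic energy, and it has to affect the minimizers.

\subsection*{Plan of the paper}
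Section \ref{sec:results} contains the assumptions and the three theorems. Section \ref{sec:def} deals with admissible deformations and their boundary values. The tools for building recovery sequences on general open sets are in Section \ref{sec:rec}, and the density results are in Section \ref{sec:dens}. The boundary datum of the counterexample is constructed in Section \ref{sec:fold}. The theorems are proved in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

Throughout, $\Om\subset\R^n$ is a bounded Lipschitz domain, and $p\ge n$, $q>n-1$ and $r>1$ are fixed. We work in the setting of \cite{GKMS}.

\subsection{Admissible states}
The deformations range over
\[
\bbY:=\Big\{y\in W^{1,p}(\Om;\R^n)\ \Big|\ \det\nabla y>0\text{ a.e.},\ \int_\Om\det\nabla y\,dx\le|\Om^y|,\ \frac{|\nabla y|^n}{\det\nabla y}\in L^q(\Om)\Big\}.
\]
We always use their continuous representatives. The Dirichlet boundary $\Gamma_0\subset\partial\Om$ is nonempty and relatively open. The datum $y_0\in\bbY$ is continuous on $\overline\Om$ and not constant on $\Gamma_0$. We let $\bbY_0$ be the set of $y\in\bbY$ whose trace on $\Gamma_0$ equals $y_0$, and we put
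\[
\bbQ:=\{(y,\zeta)\mid y\in\bbY_0,\ \zeta\in BV(\Om^y;P)\},\qquad
\widetilde\bbQ:=\{(y,\zeta)\mid y\in\bbY_0,\ \zeta\in W^{1,2}(\Om^y;\bbB)\}.
\]
A \emph{state} is a pair $(y,\zeta)$ with $y\in\bbY_0$ and $\zeta:\Om^y\to\bbB$ measurable. We extend $\FF_0$ by $+\infty$ outside $\bbQ$, and $\FF_\eps$ by $+\infty$ outside $\widetilde\bbQ$. Convergence of states $(y_k,\zeta_k)\to(y,\zeta)$ means that
\begin{equation}\label{conv}
y_k\to y\ \text{ weakly in }W^{1,p}(\Om;\R^n),\qquad
\zeta_k\chi_{\Om^{y_k}}\to\zeta\chi_{\Om^y}\ \text{ in }L^1(\R^n;\R^h).
\end{equation}

For $n\ge3$ we shall use the following condition on the boundary datum:
\begin{equation}\label{B1}
y_0|_{\Gamma_0}\in W^{1,n-1}_{\rm loc}(\Gamma_0;\R^n)
\qquad\text{and}\qquad
\HH^{n-1}\big(y_0(\overline{\Gamma_0}\setminus\Gamma_0)\big)=0 .
\end{equation}
In the borderline case $p=n$ we supplement it with
\begin{align}
&y_0|_{\Gamma_0}\text{ is locally H\"older continuous},\label{B2}\\
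&\HH^{n-1}(\Gamma_0\cap B_\rho(x))\ge c\rho^{n-1}\quad\text{for some $c>0$ and all }x\in\overline{\Gamma_0},\ \rho\in(0,1).\label{B3}
\end{align}
All three conditions hold if $y_0$ is Lipschitz on $\Gamma_0$, and $\Gamma_0$ is either $\partial\Om$ or a patch with Lipschitz relative boundary. The datum need not be injective on $\Gamma_0$, so cusps and self-contact are allowed.

\subsection{The elastic energy}
The following hypotheses on $W:\R^{n\times n}\times\R^h\to(-\infty,+\infty]$ come from \cite[Theorem 2.3]{GKMS} and are always in force. First,
\begin{equation}\label{W1}
\begin{aligned}
&W\text{ is lower semicontinuous and bounded below, $W(F,\cdot)$ is continuous,}\\
&\text{and $W(\cdot,z)$ is polyconvex and frame indifferent.}
\end{aligned}
\end{equation}
Second, there is $c>0$ such that
\begin{equation}\label{W2}
W(F,z)\ge c\Big(|F|^p+(\det F)^r+\frac{|F|^{nq}}{(\det F)^q}\Big)-\frac1c\qquad\text{whenever }\det F>0 .
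\end{equation}
Third, for $y\in\bbY$ and measurable $z:\Om\to\bbB$,
\begin{equation}\label{W3}
\int_\Om W(\nabla y,z)\,dx<\infty\quad\Longrightarrow\quad\int_\Om\sup_{z'\in\bbB}W(\nabla y,z')\,dx<\infty .
\end{equation}
Finally,
\begin{equation}\label{W4}
\FF_0\text{ is finite at some state}.
\end{equation}
By \eqref{W3} and \eqref{W4}, $\FF_\eps$ is finite at some state with constant $\zeta$. Hence it has a minimizer \cite[Theorem 2.1]{GKMS}.

When $n\ge3$ and a part of the boundary is free, we also ask for $\gamma_0,C>0$ such that
\begin{equation}\label{G}
W(FG,z)\le C\big(|W(F,z)|+1\big)\qquad\text{if }\det F>0,\ |G-I|<\gamma_0,\ z\in P .
\end{equation}
This is the usual hypothesis for performing inner variations, see \cite{Ball}. It holds if each $W(\cdot,p_\alpha)$ is, up to an additive constant, comparable to a sum of powers of $|F|$, $|\cof F|$, $\det F$, $1/\det F$ and $|F|^n/\det F$. Compressible materials of Ogden type are therefore covered.

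\subsection{Statement of the main results}

\begin{definition}[Density property]
An open set $U\subset\R^n$ of finite measure has the \emph{density property} if $W^{1,2}(U)$ is dense in $W^{1,1}(U)$.
\end{definition}

\begin{theorem}[Phase-field approximation]\label{th:main}
Let \eqref{W1}--\eqref{W4} hold, and assume one of the following.
\begin{itemize}
\item[(a)] $n=2$.
\item[(b)] $n\ge3$ and \eqref{B1} holds. In addition, \eqref{B2} and \eqref{B3} hold if $p=n$, and \eqref{G} holds if $\overline{\Gamma_0}\ne\partial\Om$.
\item[(c)] $\Gamma_0=\partial\Om$ and $\Om^{y_0}$ has the density property.
\end{itemize}
Then, for every sequence of positive numbers $\eps_k\to0$,
\begin{itemize}
\item[i)] $\FF_{\eps_k}$ $\Gamma$-converges sequentially to $\FF_0$ with respect to \eqref{conv};
\item[ii)] $\min\FF_{\eps_k}\to\min\FF_0$;
\item[iii)] every sequence of minimizers of $\FF_{\eps_k}$ has a subsequence that converges to a minimizer of $\FF_0$.
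\end{itemize}
\end{theorem}

Lipschitz domains have the density property, so the situation of \cite[Theorem 2.3]{GKMS} falls under (c). The next result shows that (a) does not extend to any higher dimension, and that the exponent $n-1$ in \eqref{B1} cannot be lowered.

\begin{theorem}[Failure of the approximation]\label{th:fail}
Let $n\ge3$, $h=1$, $P=\{0,1\}$ and $\Phi(z)=18z^2(1-z)^2$. There exist a bounded Lipschitz domain $\Om$, a homeomorphism $y_0$ of $\R^n$ with $y_0|_\Om\in\bbY$, and a density $W$, such that the following holds for $\Gamma_0=\partial\Om$ and every $R\ge1$.
\begin{itemize}
\item[i)] $y_0\in W^{1,s}(\Om;\R^n)$ and $|(\nabla y_0)^{-1}|\in L^s(\Om)$ for every $s<\infty$. Moreover, $y_0|_{\partial\Om}\in W^{1,s}(\partial\Om;\R^n)$ for every $1\le s<n-1$.
\item[ii)] Assumptions \eqref{W1}--\eqref{G} are satisfied.
\item[iii)] $\min\FF_\eps\ge\min\FF_0+1/4$ for every $\eps>0$.
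\item[iv)] Every limit $(y,\zeta)$ of minimizers of $\FF_{\eps_k}$, $\eps_k\to0$, satisfies $\FF_0(y,\zeta)\ge\min\FF_0+1/4$.
\end{itemize}
\end{theorem}

The third result does not involve elasticity. It identifies the open sets on which the theorems of Modica--Mortola and Baldo are valid.

\begin{theorem}[Criterion for recovery]\label{th:crit}
Let $U\subset\R^n$ be open with $|U|<\infty$, and let $\eps_k\to0$ be positive. The following are equivalent.
\begin{itemize}
\item[i)] $U$ has the density property.
\item[ii)] For every $\zeta\in BV(U;P)$ there are $\zeta_k\in W^{1,2}(U;\bbB)$ such that $\zeta_k\to\zeta$ in $L^1(U;\R^h)$ and $\limsup_k\MM_{\eps_k}(\zeta_k,U)\le\MM_0(\zeta,U)$.
\end{itemize}
\end{theorem}

\begin{remark}[The radius $R$]
We compute $d_\Phi$ with curves in $\bbB$, which allows every $R\ge\max_\alpha|p_\alpha|$. In \cite{GKMS} the curves range in $\R^h$ and $R$ is large. The two sets of coefficients agree for large $R$ if $\liminf_{|z|\to\infty}\Phi(z)>0$, as is the case under the hypotheses of \cite{B}.
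\end{remark}

\begin{remark}[On the hypotheses in case (b)]
The second condition in \eqref{B1} cannot be dropped either, see Remark \ref{rem:edge}. We do not know whether \eqref{G} can be removed in general, nor do we claim that \eqref{B2} and \eqref{B3} are necessary. Condition \eqref{G} excludes incompressible materials. These are covered when $n=2$, when $\overline{\Gamma_0}=\partial\Om$, and for the clamped convex bodies of Remark \ref{rem:convex}.
\end{remark}

\section{Properties of admissible deformations}\label{sec:def}

We first record what we need from \cite{GKMS}. Part i) is in Section 3 of that paper and in the proof of its Lemma 5.2, and it relies on \cite{HK,HKM}. Part ii) follows from \eqref{W2}, Lemmas 3.2, 5.1 and 5.3 there, and the proof of Lemma 6.2 there.

\begin{proposition}[\cite{GKMS}]\label{prop:known}
\leavevmode
\begin{itemize}
\item[i)] Each $y\in\bbY$ is a homeomorphism onto the open set $\Om^y$, which has finite measure, and $y^{-1}\in W^{1,n}(\Om^y;\R^n)$. Both $y$ and $y^{-1}$ preserve null sets and satisfy the change-of-variables formula.
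\item[ii)] Let $(y_k,\zeta_k)$ be states with bounded bulk energy. Along a subsequence, $y_k$ converges weakly in $W^{1,p}$ to some $y\in\bbY_0$, each compact subset of $\Om^y$ lies in $\Om^{y_k}$ for large $k$, and $|\Om^{y_k}\Delta\Om^y|\to0$. If in addition $\|\zeta_k-\zeta\|_{L^1(\Om^{y_k}\cap\Om^y)}\to0$, then
$\FF^{\rm bulk}(y,\zeta)\le\liminf_k\FF^{\rm bulk}(y_k,\zeta_k)$.
\end{itemize}
\end{proposition}

If $y\in\bbY$ is continuous on $\overline\Om$, the continuity of $y^{-1}$ on the open set $\Om^y$ shows that $y(\partial\Om)$ does not meet $\Om^y$. Hence
\begin{equation}\label{bdry}
\partial\Om^y=y(\partial\Om).
\end{equation}
For $p=n$, continuity at the boundary requires an argument. We write $\varrho(x):=\dist(x,\Gamma_0)$.

\begin{lemma}[Boundary values]\label{lem:bv}
Let $y\in\bbY_0$, and assume \eqref{B3} if $p=n$. Let $x_j\in\Om$ converge to $x\in\overline{\Gamma_0}$, with $\dist(x_j,\partial\Om)\ge\kappa\varrho(x_j)$ for some $\kappa\in(0,1]$. Then $y(x_j)\to y_0(x)$.

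In particular, if $\Gamma_0=\partial\Om$, then every $y\in\bbY_0$ is continuous on $\overline\Om$ and $\Om^y=\Om^{y_0}$.
\end{lemma}

\begin{proof}
For $p>n$ the first claim follows from Morrey's embedding. Let $p=n$, and extend $y$ to a map in $W^{1,n}(\R^n;\R^n)$. Put $\rho_j:=\varrho(x_j)$, let $a_j\in\overline{\Gamma_0}$ be a nearest point to $x_j$, and let $B_j:=B_{2\rho_j}(a_j)$. Denote by $\bar y_j$ the mean of $y$ on $B_j$. The Poincar\'e and trace inequalities give
\[
\rho_j^{-n}\int_{B_j}|y-\bar y_j|\,dx+\rho_j^{1-n}\int_{\Gamma_0\cap B_{\rho_j}(a_j)}|y_0-\bar y_j|\,d\HH^{n-1}\le C\|\nabla y\|_{L^n(B_j)}\to0 .
\]
By \eqref{B3} and the continuity of $y_0$, we get $\bar y_j\to y_0(x)$. The ball $B_{\kappa\rho_j}(x_j)$ lies in $\Om\cap B_j$. The oscillation estimate for homeomorphisms of class $W^{1,n}$ \cite[Chapter 2]{HK} bounds the oscillation of $y$ on $B_{\kappa\rho_j/2}(x_j)$ by $C\|\nabla y\|_{L^n(B_j)}$. Together with the bound on the first integral above, this yields $y(x_j)-\bar y_j\to0$.

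If $\Gamma_0=\partial\Om$, then \eqref{B3} holds and we may take $\kappa=1$, so $y$ is continuous on $\overline\Om$. By \eqref{bdry}, $\Om^y$ is the set of points outside $y(\partial\Om)$ at which $y$ has nonzero degree. This set depends only on $y|_{\partial\Om}$.
\end{proof}

The next lemma is a version, for targets of higher dimension, of a theorem of Mal\'y and Martio \cite{MaMa}, see also \cite{KMZ}. We include a proof.

\begin{lemma}[Lusin condition on the boundary]\label{lem:lusin}
Let $\Gamma\subset\partial\Om$ be relatively open, and let $u\in W^{1,n-1}_{\rm loc}(\Gamma;\R^n)$ be locally H\"older continuous. Then $u$ maps $\HH^{n-1}$-null sets to $\HH^{n-1}$-null sets.
\end{lemma}

\begin{proof}
Using charts, we may assume that $u$ is $\alpha$-H\"older and of class $W^{1,n-1}$ on a ball of $\R^{n-1}$. Let $Z$ be a null subset of this ball, and let $O$ be an open subset of the ball containing $Z$. Let $\mu$ be the image under $u$ of the measure $(1+|\nabla u|)^{n-1}\chi_O\,dx$.

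Fix $x\in Z$ and put $w(x'):=|u(x')-u(x)|+|x'-x|$. Let $t_j>0$ be a median of $w$ on $B_j:=B_{2^{-j}}(x)$. Since $t_j\le C2^{-\alpha j}$, we have $t_{j+1}\le2^{-\alpha/2}t_j$ for infinitely many $j$. For such $j$, the function $\min\{w,t_j\}$ equals $t_j$ on at least half of $B_j$, and it is at most $2^{-\alpha/2}t_j$ on at least half of $B_{j+1}$. If also $B_j\subset O$, the Poincar\'e inequality gives
\[
t_j^{n-1}\le C\int_{B_j\cap\{w<t_j\}}|\nabla w|^{n-1}\,dx'\le C\mu\big(B_{t_j}(u(x))\big),
\]
with $C=C(n,\alpha)$. The Vitali covering lemma in $\R^n$ now yields $\HH^{n-1}(u(Z))\le C\mu(\R^n)$. The right-hand side tends to zero with $|O|$.
\end{proof}

\section{Recovery of the phases}\label{sec:rec}

In this section $U\subset\R^n$ is an open set of finite measure and $\eps_k\to0$. Away from $\partial U$ we rely on the following theorem.

\begin{proposition}[Baldo \cite{B}]\label{prop:baldo}
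Let $V$ be a bounded open set with Lipschitz boundary.
\begin{itemize}
\item[i)] If $\zeta_k\in W^{1,2}(V;\bbB)$ and $\sup_k\MM_{\eps_k}(\zeta_k,V)<\infty$, then a subsequence converges in $L^1$ to some $\zeta\in BV(V;P)$. Along it, $\MM_0(\zeta,V)\le\liminf_k\MM_{\eps_k}(\zeta_k,V)$.
\item[ii)] Each $\zeta\in BV(V;P)$ is the $L^1$ limit of fields $\zeta_k\in W^{1,2}(V;\bbB)$ with $\MM_{\eps_k}(\zeta_k,V)\to\MM_0(\zeta,V)$.
\end{itemize}
\end{proposition}

To obtain this form, with values in $\bbB$, let $\pi$ be the projection onto $\bbB$ and apply \cite{B} to
\[
\widetilde\Phi(z):=\min\big\{\textstyle\max_\bbB\Phi,\ \Phi(\pi z)+|z-\pi z|\big\}.
\]
This potential equals its maximum outside a compact set, agrees with $\Phi$ on $\bbB$, and dominates $\Phi\circ\pi$. Composition with $\pi$ therefore increases neither energies nor weighted lengths of curves.

Near $\partial U$ there is no usable distance function from the interfaces. We place the transition layers along level sets of a Sobolev function instead. The constant in the resulting bound is not sharp, but the bound will only be used where there is little perimeter.

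\begin{lemma}[Layers along level sets]\label{lem:layer}
Let $\zeta=\sum_\alpha p_\alpha\chi_{E_\alpha}\in BV(U;P)$ and $w:=\sum_\alpha\alpha\chi_{E_\alpha}$. Let $u\in W^{1,2}(U)$, and let $A\subset U$ be a Borel set with $\int_A|\nabla u|\,d\xi<\delta$. Then, for large $k$, there are $v_k\in W^{1,2}(U;\bbB)$ such that
\[
v_k=\zeta\ \text{ on }\{|u-w|<1/4\},\qquad\limsup_{k\to\infty}\MM_{\eps_k}(v_k,A)\le C\delta,
\]
where $C$ depends only on $\Phi$ and $R$.
\end{lemma}

\begin{proof}
There is a bounded Lipschitz function $g$ on $\R^n$ with $\inf g>0$ and
\begin{equation}\label{g}
\int_A\frac{|\nabla u|^2}{g}+g\,d\xi<2\delta .
\end{equation}
Indeed, let $0\le g_j\in C_c^\infty(\R^n)$ converge to $|\nabla u|$ in $L^2(U)$ and almost everywhere, and let $c>0$. For $g=g_j+c$, dominated convergence shows that the left-hand side of \eqref{g} has a limit not exceeding $2\int_A|\nabla u|\,d\xi+c|A|$. It suffices to take $c$ small and $j$ large.

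Let $\gamma:[1,m]\to\bbB$ be the piecewise affine curve with $\gamma(\alpha)=p_\alpha$, and let $T(s):=\min\{1,\max\{s,0\}\}$. For $\eps\sup g<1/4$ and $t\in(1/4,1/2)$ define
\[
v_{\eps,t}:=\gamma\Big(1+\sum_{\alpha=1}^{m-1}T\Big(\frac{u-\alpha-t}{\eps g}\Big)\Big)\in W^{1,2}(U;\bbB).
\]
At a point where $w=\beta$ and $|u-\beta|<1/4$, the terms with $\alpha<\beta$ equal $1$ and the others vanish. Thus $v_{\eps,t}=p_\beta=\zeta$ there.

Outside the layers $\{0<u-\alpha-t<\eps g\}$ we have $v_{\eps,t}\in P$ and $\nabla v_{\eps,t}=0$ almost everywhere. Inside them,
\[
\frac\eps2|\nabla v_{\eps,t}|^2+\frac1\eps\Phi(v_{\eps,t})\le C\Big(\frac{|\nabla u|^2}{\eps g^2}+\frac{\eps|\nabla g|^2}{g^2}+\frac1\eps\Big).
\]
A given point $\xi$ lies in a layer only for a set of values of $t$ of measure at most $m\eps g(\xi)$. By Fubini's theorem,
\[
\int_{1/4}^{1/2}\MM_\eps(v_{\eps,t},A)\,dt\le C\int_A\frac{|\nabla u|^2}{g}+g+\eps^2\frac{|\nabla g|^2}{g}\,d\xi .
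\]
We set $v_k:=v_{\eps_k,t_k}$, where $t_k$ is a level at which the energy does not exceed its mean over $t$. The claim follows from \eqref{g}.
\end{proof}

The two constructions are joined by De Giorgi's averaging method. Let $\omega$ be the modulus of continuity of $\Phi$ on $\bbB$.

\begin{lemma}[Joining]\label{lem:join}
Let $V_0\subset\subset V\subset\subset U$ be open sets. There is $C_1=C_1(V_0,V)$ with the following property. For all $\eps\in(0,1)$, $\bar v\in W^{1,2}(V;\bbB)$ and $v\in W^{1,2}(U;\bbB)$, there is a Lipschitz function $\theta:U\to[0,1]$, compactly supported in $V$, such that
\begin{align*}
\MM_\eps(\theta\bar v+(1-\theta)v,U)&\le(1+3\eps)\big(\MM_\eps(\bar v,V)+\MM_\eps(v,U\setminus V_0)\big)\\
&\quad+C_1\int_V|\bar v-v|^2+\omega(|\bar v-v|)\,d\xi .
\end{align*}
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(V;[0,1])$ with $\eta=1$ on $V_0$. Let $N:=\lceil1/\eps\rceil$ and $\theta_j:=T(N\eta-j)$ for $j=0,\dots,N-1$, with $T$ as in the previous proof. Each $\theta_j$ equals $1$ on $V_0$, and the sets $S_j:=\{0<\theta_j<1\}\subset V\setminus V_0$ are pairwise disjoint. The energy of $\theta_j\bar v+(1-\theta_j)v$ on $U\setminus S_j$ is at most $\MM_\eps(\bar v,V)+\MM_\eps(v,U\setminus V_0)$. On $S_j$ it is at most
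\[
3\MM_\eps(\bar v,S_j)+3\MM_\eps(v,S_j)+\int_{S_j}\frac{3\eps N^2}{2}\|\nabla\eta\|_\infty^2|\bar v-v|^2+\frac1\eps\,\omega(|\bar v-v|)\,d\xi .
\]
Since $1\le\eps N\le2$, the mean over $j$ of the total energies satisfies the asserted bound. Hence so does one of them.
\end{proof}

\section{Density in the deformed configuration}\label{sec:dens}

We now look for deformations $y$ such that $\Om^y$ has the density property. In the plane, all of them do.

\begin{proposition}[Planar bodies]\label{prop:plane}
If $n=2$ and $y\in\bbY$, then $\Om^y$ has the density property.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.8]{GT}, a bounded open subset of $\R^2$ has the density property if its complement has at most countably many components. For $p=2$ the set $U:=\Om^y$ may be unbounded, so we localize. Since $U$ is homeomorphic to $\Om$, it is finitely connected, that is, its complement in the Riemann sphere has finitely many components. The same is then true of $U\cap B$ for every disc $B$.

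Let $v\in W^{1,1}(U)$. Choose a disc $B$ and $\psi\in C_c^\infty(B)$ such that $\psi v$ is close to $v$ in $W^{1,1}(U)$. If $u_j\in W^{1,2}(U\cap B)$ converge to $v$ in $W^{1,1}(U\cap B)$, then $\psi u_j\in W^{1,2}(U)$ converge to $\psi v$ in $W^{1,1}(U)$.
\end{proof}

In higher dimensions we work with the following class.

\begin{definition}[Tame deformations]\label{def:tame}
We call $y\in\bbY$ \emph{tame} if it is continuous on $\overline\Om$ and there is a closed set $N\subset\partial\Om$ with the following two properties: $\HH^{n-1}(y(N))=0$, and the restriction of $y$ to $\Gamma:=\partial\Om\setminus N$ is locally H\"older continuous and of class $W^{1,n-1}_{\rm loc}$.
\end{definition}

For a tame $y$ we set $\nn:=(\cof\nabla y)\nu$ on $\Gamma$, where $\nu$ is the outer unit normal to $\Om$. This vector involves only the tangential derivatives of $y$, and it belongs to $L^1_{\rm loc}(\Gamma;\R^n)$. It is orthogonal to these derivatives, and $|\nn|$ is the Jacobian of $y|_\Gamma$. We denote by $y_\#$ the push-forward of measures on $\Gamma$.

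\begin{lemma}[Lagrangian test functions]\label{lem:green}
Let $y$ be tame and $\varphi\in C_c^\infty(\R^n\setminus N)$. Let $u_\varphi$ be equal to $\varphi\circ y^{-1}$ on $\Om^y$ and to zero elsewhere. Then, as distributions on $\R^n$,
\begin{equation}\label{Du}
Du_\varphi=\chi_{\Om^y}\nabla(\varphi\circ y^{-1})\,d\xi-y_\#(\varphi\,\nn\,\HH^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
After a change of variables, \eqref{Du} says that
\begin{equation}\label{green}
\int_\Om\varphi\,(\dive\psi)(y)\det\nabla y+\psi(y)\cdot(\cof\nabla y)\nabla\varphi\,dx=\int_\Gamma\varphi\,\psi(y)\cdot\nn\,d\HH^{n-1}
\end{equation}
for all $\psi\in C_c^\infty(\R^n;\R^n)$. Formulas of this type are well known, see \cite{MQY}. We check \eqref{green} under our hypotheses. By a partition of unity and a change of coordinates $(x',x_n)\mapsto(x',x_n-\ell(x'))$ with $\ell$ Lipschitz, we may assume that $\Om$ is the half-space $\{x_n>0\}$ near the support of $\varphi$, which is now a Lipschitz function.

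For smooth $y$, \eqref{green} follows from the Piola identity and the divergence theorem. Its left-hand side is continuous under strong $W^{1,n}$ convergence of $y$. Hence \eqref{green} holds for all $W^{1,n}$ maps with smooth trace, since locally these are limits of smooth maps with the same trace. In the general case we mollify $y$ in the variable $x'$. The mollified maps have smooth traces. They converge to $y$ in $W^{1,n}$, and their traces converge in $W^{1,n-1}$, near the support of $\varphi$. Both sides of \eqref{green} pass to the limit.
\end{proof}

The obstacle to mollifying a function $v\in W^{1,1}(\Om^y)$ is its jump across $\partial\Om^y$. The next proof removes almost all of this jump by subtracting a function $u_\varphi$.

\begin{proposition}[Density for tame deformations]\label{prop:tame}
If $y$ is tame, then $\Om^y$ has the density property.
\end{proposition}

\begin{proof}
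Let $U:=\Om^y$ and $v\in W^{1,1}(U)$. By truncation we may assume that $v$ is bounded.

\textbf{Step 1.} The compact set $y(N)$ can be covered by finitely many balls with radii $\rho_i$ such that $\sum_i\rho_i^{n-1}$ is arbitrarily small. Taking the maximum of the corresponding cut-off functions, we find Lipschitz functions $\psi_j:\R^n\to[0,1]$, equal to $1$ near $y(N)$, which tend to zero in $W^{1,1}(\R^n)$. Then $(1-\psi_j)v\to v$ in $W^{1,1}(U)$. We may thus assume that $v=0$ on $U\cap O$ for some open set $O\supset y(N)$.

The set $\Gamma':=\partial\Om\setminus y^{-1}(O)$ is a compact subset of $\Gamma$. By \eqref{bdry}, $S:=y(\Gamma')=\partial U\setminus O$. Hence the extension $\bar v$ of $v$ by zero belongs to $W^{1,1}(\R^n\setminus S)$.

\textbf{Step 2.} Almost all of $\Gamma'$ is covered by countably many compact subsets on which $y$ is Lipschitz and on which either $\nn=0$, or $\nn$ does not vanish and $y$ is injective; see \cite[3.1.8 and 3.2.2]{Fed}. The uncovered part has $\HH^{n-1}$-null image by Lemma \ref{lem:lusin}. So do the sets of the first kind, by the area formula. Let $A_1,A_2,\dots$ be the sets of the second kind, and let
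\[
\Sigma:=\bigcup_i\Big(A_i\setminus y^{-1}\Big(\bigcup_{l<i}y(A_l)\Big)\Big).
\]
Then $y$ is injective on the Borel set $\Sigma$, and $\HH^{n-1}(S\setminus y(\Sigma))=0$. Therefore $S$ is rectifiable and $\HH^{n-1}(S)=\int_\Sigma|\nn|\,d\HH^{n-1}<\infty$. For almost every $x\in\Sigma$, the vector $\nn(x)/|\nn(x)|$ is an approximate normal to $S$ at $y(x)$.

A bounded function which is of class $W^{1,1}$ outside a closed set of finite $\HH^{n-1}$ measure belongs to $SBV$, and its jump set is essentially contained in that set \cite[Proposition 4.4]{AFP}. The singular part of $D\bar v$ is thus a bounded multiple of the normal to $S$ times $\HH^{n-1}$ restricted to $S$. By the area formula, there is a bounded Borel function $b$ on $\Gamma$, vanishing outside $\Sigma$, such that
\begin{equation}\label{Dv}
D\bar v=\chi_U\nabla v\,d\xi-y_\#(b\,\nn\,\HH^{n-1}).
\end{equation}

\textbf{Step 3.} Given $\delta>0$, choose $\varphi\in C_c^\infty(\R^n\setminus N)$ with $\int_\Gamma|b-\varphi|\,|\nn|\,d\HH^{n-1}<\delta$. By \eqref{Du} and \eqref{Dv}, the function $w:=\bar v-u_\varphi$ satisfies $Dw=\chi_U\nabla w\,d\xi+\mu$ with $|\mu|(\R^n)<\delta$. Its mollifications $w_\sigma\in C_c^\infty(\R^n)$ therefore satisfy
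\[
\limsup_{\sigma\to0}\|\varphi\circ y^{-1}+w_\sigma-v\|_{W^{1,1}(U)}=\limsup_{\sigma\to0}\|w_\sigma-w\|_{W^{1,1}(U)}\le\delta .
\]
Since $y^{-1}\in W^{1,n}(U;\R^n)$, the functions $\varphi\circ y^{-1}+w_\sigma$ belong to $W^{1,2}(U)$.
\end{proof}

On the free boundary the trace of a deformation need not be weakly differentiable. We remedy this by discarding a thin layer of material.

\begin{proposition}[Approximation by tame deformations]\label{prop:retract}
Assume {\rm(b)} of Theorem \ref{th:main}, and let $\FF_0(y,\zeta)<\infty$. Then there are $(y_j,\zeta_j)\in\bbQ$ converging to $(y,\zeta)$ such that each $y_j$ is tame, $y_j\to y$ strongly in $W^{1,p}$, and $\limsup_j\FF_0(y_j,\zeta_j)\le\FF_0(y,\zeta)$.
\end{proposition}

\begin{proof}
We use a collar of the Lipschitz boundary, see \cite[Section 4]{HMT}. Patching the inward vertical directions of the boundary charts by a partition of unity, one obtains $X\in C_c^\infty(\R^n;\R^n)$ and $c,s_0>0$ such that
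\begin{equation}\label{collar}
\dist(x+sX(x),\R^n\setminus\Om)\ge cs\qquad\text{for }x\in\overline\Om,\ 0\le s\le s_0,
\end{equation}
and such that $(x,s)\mapsto x+sX(x)$ is bi-Lipschitz on $\partial\Om\times[0,s_0]$.

Let $N:=\overline{\Gamma_0}\setminus\Gamma_0$ and $\Gamma_1:=\partial\Om\setminus\overline{\Gamma_0}$. Note that \eqref{B2} is automatic if $p>n$. If $\Gamma_1$ is empty, then $y$ is itself tame, by Lemma \ref{lem:bv} with $\kappa=1$ and by \eqref{B1}. We may therefore assume \eqref{G}. For small $t>0$ set
\[
\phi_t(x):=x+t\varrho(x)X(x),\qquad y_t:=y\circ\phi_t,\qquad\zeta_t:=\zeta|_{\Om^{y_t}} .
\]
The map $\phi_t$ is a bi-Lipschitz homeomorphism of $\R^n$ with $|\nabla\phi_t-I|\le Ct$. It fixes $\overline{\Gamma_0}$ pointwise, and it sends $\overline\Om\setminus\overline{\Gamma_0}$ into $\Om$. By the chain rule and a change of variables, $y_t\in\bbY_0$. Since $\Om^{y_t}\subset\Om^y$, we have $(y_t,\zeta_t)\in\bbQ$ and
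\[
\MM_0(\zeta_t,\Om^{y_t})\le\MM_0(\zeta,\Om^y).
\]
As $t\to0$ we have $y_t\to y$ strongly in $W^{1,p}$, by the density of smooth maps in $W^{1,p}(\Om;\R^n)$. Moreover $|\Om^y\setminus\Om^{y_t}|=\int_{\Om\setminus\phi_t(\Om)}\det\nabla y\,dx\to0$. Thus $(y_t,\zeta_t)\to(y,\zeta)$.

With $G_t:=\nabla\phi_t\circ\phi_t^{-1}$, the bulk energy is
\[
\FF^{\rm bulk}(y_t,\zeta_t)=\int_{\phi_t(\Om)}\frac{W(\nabla y\,G_t,\zeta\circ y)}{\det G_t}\,dx .
\]
Let $\det F>0$, $z\in P$ and $W(F,z)<\infty$. The function $G\mapsto W(FG,z)$ is rank-one convex, and it is finite near $I$ by \eqref{G}. Hence it is continuous at $I$. By \eqref{G} and dominated convergence, $\FF^{\rm bulk}(y_t,\zeta_t)\to\FF^{\rm bulk}(y,\zeta)$.

It remains to show that $y_t$ is tame for almost every small $t$. It is clearly continuous on $\overline\Om\setminus\overline{\Gamma_0}$. By \eqref{collar},
\[
\dist(\phi_t(x),\partial\Om)\ge ct\varrho(x)\ge\tfrac12ct\,\varrho(\phi_t(x)),
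\]
so Lemma \ref{lem:bv} shows that $y_t$ is continuous on $\overline\Om$ and equals $y_0$ on $\overline{\Gamma_0}$. The map $(x,t)\mapsto\phi_t(x)$ is locally bi-Lipschitz from $\Gamma_1\times(0,t_0)$ into $\Om$, for some $t_0>0$. By Fubini's theorem, $y_t|_{\Gamma_1}\in W^{1,p}_{\rm loc}(\Gamma_1;\R^n)$ for almost every $t\in(0,t_0)$. Since $p>n-1$, this restriction is also locally H\"older continuous. The requirements on $\Gamma_0$ and $N$ are \eqref{B1} and \eqref{B2}.
\end{proof}

\begin{remark}[Clamped convex bodies]\label{rem:convex}
Let $\Om$ be convex, let $\Gamma_0$ be the relative interior of an $(n-1)$-dimensional face, and let $y_0$ be affine on $\Gamma_0$. Then Proposition \ref{prop:retract}, and with it Theorem \ref{th:main}, holds without \eqref{G}. Indeed, after translations we have $0\in\Gamma_0$ and $y_0(0)=0$. For $\lambda\in(0,1)$ put $y_\lambda(x):=y(\lambda x)/\lambda$ and $\zeta_\lambda(\xi):=\zeta(\lambda\xi)$. The bulk energy of this state is $\lambda^{-n}\int_{\lambda\Om}W(\nabla y,\zeta\circ y)\,dx$, and its interfacial energy is at most $\lambda^{1-n}\MM_0(\zeta,\Om^y)$. We have $\lambda\overline\Om\subset\Om\cup\Gamma_0$, and $(x,\lambda)\mapsto\lambda x$ is locally bi-Lipschitz on $\Gamma_1\times(0,1)$. As above, $y_\lambda$ is tame for almost every $\lambda$, and we let $\lambda\to1$.
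\end{remark}

\section{A folding deformation}\label{sec:fold}

In this section $n\ge3$, and we write $x=(x',x_n)$. We construct a homeomorphism whose inverse folds a family of vertical lines of positive measure into the upper half-space, so that each line touches $\{x_n=0\}$ at exactly one point.

\begin{proposition}[Folding]\label{prop:fold}
There exist a homeomorphism $y_0$ of $\R^n$, a compact set $K\subset\{x_n=0\}$ with $\HH^{n-1}(K)=0$, and a compact nowhere dense set $A\subset[-1,1]^{n-1}$ with $\HH^{n-1}(A)=1$, such that the following holds.
\begin{itemize}
\item[i)] $y_0$ is locally bi-Lipschitz on $\R^n\setminus K$, with positive Jacobian. For all $s<\infty$ we have $y_0\in W^{1,s}_{\rm loc}(\R^n;\R^n)$ and $|(\nabla y_0)^{-1}|\in L^s_{\rm loc}(\R^n)$.
\item[ii)] The restriction of $y_0$ to $\{x_n=0\}$ is of class $W^{1,s}_{\rm loc}$ for all $1\le s<n-1$.
\item[iii)] $y_0(K)=A\times\{0\}$. The inverse $y_0^{-1}$ maps $A\times(\R\setminus\{0\})$ and $[-1,1]^{n-1}\times(2,\infty)$ into $\{x_n>0\}$.
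\item[iv)] $\big(1-\frac12\sgn(y_0)_n\big)\det\nabla y_0=1$ almost everywhere outside a bounded set.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: three Cantor sets.} Let $\lambda=(\lambda_k)_{k\ge0}$ be one of the sequences
\[
a_k:=2^{-k}e^{-\sqrt k},\qquad b_k:=7^{-k},\qquad c_k:=2^{-k}\,\frac{k+2}{2k+2}.
\]
In each case
\begin{equation}\label{seq}
\lambda_0=1,\qquad\lambda_{k+1}\ge\lambda_k/7,\qquad\lambda_k-2\lambda_{k+1}\ge\lambda_k/(k+2)^2 .
\end{equation}
We define closed cubes centred on $\{x_n=0\}$. The cube of generation $0$ is $[-1,1]^n$. Let $Q$ be a cube of generation $k$, with centre $o$ and half-side $\lambda_k$. For $\sigma\in\{-1,1\}^{n-1}$ put $o_\sigma:=o+\frac12\lambda_k(\sigma,0)$. Let $Q_\sigma\subset Q'_\sigma$ be the cubes centred at $o_\sigma$ with half-sides $\lambda_{k+1}$ and $\lambda_k/2$. The cubes $Q_\sigma$ form generation $k+1$.

Let $K_\lambda\subset\{x_n=0\}$ be the set of points that lie in a cube of every generation. The \emph{generation} of a point $x\notin K_\lambda$ is the largest generation of a cube containing it, and it is $0$ if there is no such cube. Since $\HH^{n-1}(K_\lambda)=\lim_k(2^{k+1}\lambda_k)^{n-1}$, the set $K:=K_a$ is null, while $K_c=A\times\{0\}$ with $\HH^{n-1}(A)=1$. The set $A$ is a product of Cantor sets.

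For two of these sequences $\lambda,\mu$ we define a map $G_{\lambda\mu}$ as in Ponomarev's construction, see \cite[Chapter 4]{HK}. It is the identity outside $[-1,1]^n$. Let $Q$ be a cube of generation $k$ for $\lambda$, and mark the corresponding objects for $\mu$ with a tilde. On $Q\setminus\bigcup_\sigma Q'_\sigma$, the map is the homothety taking $Q$ to $\widetilde Q$. On $Q'_\sigma\setminus Q_\sigma$ it is
\[
o_\sigma+x\mapsto\tilde o_\sigma+\ell_k(|x|_\infty)\frac{x}{|x|_\infty},
\]
where $\ell_k$ is the increasing affine map of $[\lambda_{k+1},\lambda_k/2]$ onto $[\mu_{k+1},\mu_k/2]$. These definitions agree on common boundaries, and they extend to a homeomorphism of $\R^n$ with inverse $G_{\mu\lambda}$. This homeomorphism takes $K_\lambda$ to $K_\mu$, and it preserves the generation and the sign of $x_n$. Its Jacobian is positive almost everywhere. By \eqref{seq}, its local Lipschitz constant satisfies
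\begin{equation}\label{lipG}
\Lip(G_{\lambda\mu},x)\le C(k+2)^2\,\mu_k/\lambda_k\qquad\text{at points $x$ of generation $k$}.
\end{equation}

\textbf{Step 2: folding around the thin set.} The points of $K_b$ are the sums $\frac12\sum_{k\ge0}7^{-k}(\sigma_k,0)$ with $\sigma_k\in\{-1,1\}^{n-1}$. Let $x,\bar x\in K_b$ with $(x_1,x_2)\ne(\bar x_1,\bar x_2)$. Let $k$ be the first index at which the first two components of their sign vectors are not the same. The numbers $\pm1\pm2$ have mutual distances between $2$ and $6$, so that
\[
|(x_1+2x_2)-(\bar x_1+2\bar x_2)|\ge\tfrac12\,7^{-k}\Big(2-6\sum_{i\ge1}7^{-i}\Big)=\tfrac12\,7^{-k},\qquad|x_1-\bar x_1|\le\tfrac76\,7^{-k}.
\]
Hence there is a Lipschitz function $\psi:\R\to\R$ with $x_1=\psi(x_1+2x_2)$ on $K_b$. For a constant $M>0$ to be chosen, define
\begin{align*}
H(x)&:=\big(x_1-\psi(x_1+2x_2),\ x_1+2x_2,\ x_3,\dots,x_n\big),\\
\Theta(x)&:=\big(-x_n,\ x_2,\dots,x_{n-1},\ x_1+M|x_n|\big),
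\end{align*}
and $\Psi:=H^{-1}\circ\Theta\circ H$. The maps $H$ and $\Theta$ are bi-Lipschitz, with Jacobians $2$ and $1$. Since $n\ge3$, $H$ leaves the last coordinate unchanged. Thus $\Psi$ is a bi-Lipschitz homeomorphism of $\R^n$ with Jacobian $1$, it fixes $K_b$ pointwise, and
\begin{equation}\label{Psin}
\Psi_n(x)=H_1(x)+M|x_n|\ge M|x_n|-\Lip(H_1)\dist(x,K_b).
\end{equation}
Let $S(\xi):=(\xi',2\xi_n)$ for $\xi_n\ge0$ and $S(\xi):=(\xi',\frac23\xi_n)$ for $\xi_n<0$. We set
\[
y_0:=S\circ G_{bc}\circ\Psi^{-1}\circ G_{ab}.
\]
Then $y_0(K)=A\times\{0\}$. Property iv) holds because $y_0=S\circ\Psi^{-1}$ outside a bounded set.

\textbf{Step 3: proof of iii).} Let $\xi$ lie in $A\times(\R\setminus\{0\})$ or in $[-1,1]^{n-1}\times(1,\infty)$, and let $x:=G_{cb}(\xi)$. We claim that
\begin{equation}\label{cone}
\dist(x,K_b)\le14\sqrt n\,|x_n| .
\end{equation}
If $|\xi_n|>1$, then $x=\xi$ and the claim is clear. Otherwise $\xi'\in A$ and $c_{k+1}<|\xi_n|\le c_k$ for some $k$. Then $\xi$ and $x$ lie in cubes of generation $k$, so $\dist(x,K_b)\le2\sqrt n\,b_k$. If $|\xi_n|>c_k/2$, the homothety acts and $|x_n|>b_k/2$. If $|\xi_n|\le c_k/2$, let $Q_\sigma$ be the cube of generation $k+1$ containing $(\xi',0)$. Then $\xi\in Q'_\sigma\setminus Q_\sigma$ and $|\xi-o_\sigma|_\infty=|\xi_n|$, whence $|x_n|=\ell_k(|\xi_n|)\ge b_k/7$. This proves \eqref{cone}.

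We now fix $M>14\sqrt n\Lip(H_1)$. By \eqref{Psin} and \eqref{cone} we get $\Psi_n(x)>0$. Since $G_{ba}$ preserves the upper half-space, iii) follows.

\textbf{Step 4: proof of i) and ii).} In a cube of generation $k$ for $b$, the set $K_b$ lies within the concentric cube of half-side $\frac7{12}b_k$. Hence $\min\{1,\dist(x,K_b)\}$ is comparable to $7^{-k}$ at points of generation $k$. It follows that $\Psi$ changes the generation by a bounded amount. By \eqref{lipG}, at a point $x$ of generation $k$ for $a$ we have
\[
\Lip(y_0,x)\le C(k+2)^4e^{\sqrt k},\qquad\Lip(y_0^{-1},y_0(x))\le C(k+2)^4 .
\]
The cubes of generation $k$ for $a$ have total volume at most $C2^{-k}$, which gives the integrability in i). They meet $\{x_n=0\}$ in a set of area at most $Ce^{-(n-1)\sqrt k}$. Since
\[
\sum_k(k+2)^{4s}e^{(s-n+1)\sqrt k}<\infty\qquad\text{for }s<n-1,
\]
we also get the integrability in ii). Finally, $K$ is a product of null subsets of $\R$ and $n-1\ge2$. Thus almost every line parallel to a coordinate axis misses $K$, both in $\R^n$ and within $\{x_n=0\}$. On such lines $y_0$ is locally Lipschitz, and the Sobolev regularity follows.
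\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We begin with the criterion, on which the approximation theorem depends.

\begin{proof}[Proof of Theorem \ref{th:crit}]
We use twice the following fact. If $u_j\in W^{1,1}(U)$ converge to $w\in BV(U)$ in $L^1(U)$ and $\limsup_j\int_U|\nabla u_j|\,d\xi\le|Dw|(U)$, then
\begin{equation}\label{tight}
\limsup_{j\to\infty}\int_{U\setminus V_0}|\nabla u_j|\,d\xi\le|Dw|(U\setminus V_0)\qquad\text{for every open }V_0\subset U .
\end{equation}
This is a consequence of the lower semicontinuity of the total variation on $V_0$.

\textbf{Step 1: i) implies ii).} Let $\zeta\in BV(U;P)$, let $w$ be as in Lemma \ref{lem:layer}, and let $\delta,\sigma>0$. Choose open sets $V_0\subset\subset V\subset\subset U$, independent of $\sigma$, such that $V$ is smooth and $|Dw|(U\setminus V_0)<\delta$.

On any open set, $w$ is the $L^1$ limit of functions $u_j\in W^{1,1}(U)$ with $\int_U|\nabla u_j|\,d\xi\to|Dw|(U)$, see \cite[Theorem 3.9]{AFP}. By i), we may take $u_j\in W^{1,2}(U)$. In view of \eqref{tight}, there is $u\in W^{1,2}(U)$ with
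\[
\int_{U\setminus V_0}|\nabla u|\,d\xi<\delta,\qquad|\{|u-w|\ge1/4\}|<\sigma .
\]
Let $v_k$ be given by Lemma \ref{lem:layer} with $A=U\setminus V_0$. Let $\bar v_k$ be a recovery sequence for $\zeta$ on $V$, from Proposition \ref{prop:baldo}. Let $\zeta_k$ be obtained by joining $\bar v_k$ and $v_k$ as in Lemma \ref{lem:join}. Outside a fixed set of measure less than $\sigma$ we have $v_k=\zeta$, and $\bar v_k\to\zeta$ in $L^1(V;\R^h)$. Therefore
\begin{gather*}
\limsup_{k\to\infty}\|\zeta_k-\zeta\|_{L^1(U)}\le2R\sigma,\\
\limsup_{k\to\infty}\MM_{\eps_k}(\zeta_k,U)\le\MM_0(\zeta,U)+C\delta+C_1\big(4R^2+\omega(2R)\big)\sigma .
\end{gather*}
Here $C$ is independent of $\delta$ and $\sigma$, and $C_1$ is independent of $\sigma$. We let first $\sigma$ and then $\delta$ tend to zero, and we conclude by a diagonal argument.

\textbf{Step 2: ii) implies i).} For $v\in L^1(U)$ let
\[
J(v):=\inf\Big\{\liminf_{j\to\infty}\int_U|\nabla u_j|\,d\xi\ \Big|\ u_j\in W^{1,2}(U),\ u_j\to v\text{ in }L^1(U)\Big\}.
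\]
The functional $J$ is convex and lower semicontinuous on $L^1(U)$. Let $E$ have finite perimeter in $U$, and let $\zeta_k$ be given by ii) for $\zeta=p_2\chi_E+p_1\chi_{U\setminus E}$. The functions $u_k:=d_\Phi(p_1,\zeta_k)/d_{1,2}$ belong to $W^{1,2}(U)$ and converge to $\chi_E$ in $L^1(U)$. As in \cite[Proposition 2.1]{B},
\[
d_{1,2}|\nabla u_k|\le\sqrt{2\Phi(\zeta_k)}\,|\nabla\zeta_k|\le\frac{\eps_k}2|\nabla\zeta_k|^2+\frac1{\eps_k}\Phi(\zeta_k).
\]
Hence $J(\chi_E)\le\per(E,U)$.

By truncation and linearity it suffices to approximate $v\in W^{1,1}(U)$ with $0\le v\le1$. Given $l\in\mathbb N$, the coarea formula provides $t_i\in(\frac{i-1}l,\frac il)$, $i=1,\dots,l$, such that $\frac1l\sum_i\per(\{v>t_i\},U)\le\int_U|\nabla v|\,d\xi$. The function $\frac1l\sum_i\chi_{\{v>t_i\}}$ differs from $v$ by at most $1/l$. Convexity and lower semicontinuity give $J(v)\le\int_U|\nabla v|\,d\xi$. Thus there are $u_j\in W^{1,2}(U)$ converging to $v$ in $L^1(U)$ for which \eqref{tight} holds with $w=v$.

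Let $V_0\subset\subset U$ be open, and let $\eta\in C_c^\infty(U;[0,1])$ equal $1$ on $V_0$. Let $v_j\in C_c^\infty(U)$ converge to $\eta v$ in $W^{1,1}(U)$. Then $v_j+(1-\eta)u_j\in W^{1,2}(U)$, and \eqref{tight} yields
\[
\limsup_{j\to\infty}\|v_j+(1-\eta)u_j-v\|_{W^{1,1}(U)}\le2\int_{U\setminus V_0}|\nabla v|\,d\xi .
\]
The right-hand side tends to zero as $V_0$ exhausts $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{Step 1: compactness and lower bound.} This step follows \cite{GKMS1,GKMS} and uses none of (a)--(c). Let $\sup_k\FF_{\eps_k}(y_k,\zeta_k)<\infty$. Since $W$ is bounded below, the bulk and interfacial energies are bounded separately. Extract a subsequence and a limit $y$ as in Proposition \ref{prop:known}.

Exhaust $\Om^y$ by an increasing sequence of smooth open sets $V_i\subset\subset\Om^y$. Each $V_i$ lies in $\Om^{y_k}$ for large $k$. By Proposition \ref{prop:baldo} and a diagonal argument, a further subsequence of $\zeta_k$ converges in $L^1_{\rm loc}(\Om^y;\R^h)$ to a field $\zeta$ with values in $P$, and
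\[
\MM_0(\zeta,V_i)\le\liminf_{k\to\infty}\MM_{\eps_k}(\zeta_k,\Om^{y_k})\qquad\text{for all }i .
\]
As $d_{\alpha,\beta}>0$ for $\alpha\ne\beta$, we get $\zeta\in BV(\Om^y;P)$, and the same bound holds for $\MM_0(\zeta,\Om^y)$. The fields are uniformly bounded and $|\Om^{y_k}\Delta\Om^y|\to0$, so \eqref{conv} holds. Proposition \ref{prop:known} now gives
\[
\FF_0(y,\zeta)\le\liminf_{k\to\infty}\FF_{\eps_k}(y_k,\zeta_k).
\]
Applying this to a subsequence that realizes the lower limit, we obtain the same inequality for every convergent sequence of states.

\textbf{Step 2: upper bound.} Let $\FF_0(y,\zeta)<\infty$, and suppose first that $\Om^y$ has the density property. Let $\zeta_k$ be given by Theorem \ref{th:crit} on $\Om^y$. Since $y^{-1}$ preserves null sets, $\zeta_k\circ y\to\zeta\circ y$ in measure. By the continuity of $W(F,\cdot)$, by \eqref{W3} and by dominated convergence, $\FF^{\rm bulk}(y,\zeta_k)\to\FF^{\rm bulk}(y,\zeta)$. Thus $(y,\zeta_k)$ is a recovery sequence.

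This covers all states of finite energy in case (a), by Proposition \ref{prop:plane}, and in case (c), by Lemma \ref{lem:bv}. In case (b) it covers the states $(y_j,\zeta_j)$ of Proposition \ref{prop:retract}, by Proposition \ref{prop:tame}. A diagonal argument in the metric of $W^{1,p}(\Om;\R^n)\times L^1(\R^n;\R^h)$ then produces a recovery sequence for $(y,\zeta)$. This proves i).

\textbf{Step 3: minimizers.} Let $(y_k,\zeta_k)$ minimize $\FF_{\eps_k}$. By Step 2 and \eqref{W4},
\[
\limsup_{k\to\infty}\FF_{\eps_k}(y_k,\zeta_k)\le\inf\FF_0<\infty .
\]
By Step 1, every subsequence has a further subsequence that converges to a state $(y,\zeta)$ with $\FF_0(y,\zeta)\le\liminf_k\FF_{\eps_k}(y_k,\zeta_k)$. Assertions ii) and iii) follow.
\end{proof}

In the last proof we take for $\Om$ a thin neighbourhood of the folded lines. The Dirichlet condition then keeps all deformations of low energy close to $y_0$, and the elastic energy favours different phases on the two halves of each line. A sharp interface separates the halves at almost no cost, whereas a diffuse one pays for the whole area of $A$.

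\begin{proof}[Proof of Theorem \ref{th:fail}]
Let $y_0$, $K$ and $A$ be as in Proposition \ref{prop:fold}. For a map $y$ and a set $E$ put
\[
\mathcal R(y,E):=\int_E\big|1-\big(1-\tfrac12\sgn y_n\big)\det\nabla y\big|\,dx .
\]
By Proposition \ref{prop:fold}, $C_0:=\mathcal R(y_0,\R^n)$ is finite. We fix $\delta:=1/16$ and $L:=(C_0+1)/\delta$.

\textbf{Step 1: the domains.} The set
\[
D:=(A\times[-L,L])\cup([-1,1]^{n-1}\times\{L\})
\]
is compact and nowhere dense. For $j\ge1$ let $D_j:=\{\dist(\cdot,D)<1/j\}$, and let $\eta_j\in C_c^\infty(y_0^{-1}(D_j))$ equal $1$ on $y_0^{-1}(D)$. By Sard's theorem, some $t_j\in(0,1)$ is a regular value both of $\eta_j$ and of its restriction to $\{x_n=0\}$. The components of $\{\eta_j>t_j\}\cap\{x_n>0\}$ are then bounded Lipschitz domains. Let $\Om_j$ be the one containing the connected set $y_0^{-1}(D\cap\{\xi_n>0\})$.

This connected set accumulates at every point of $K$, so $\Om_j$ contains an upper half-ball around every point of $K$. Hence $\Om_j$ also contains the curves $y_0^{-1}(\{\xi'\}\times[-L,0))$, $\xi'\in A$. Writing $U_j:=y_0(\Om_j)$, we have
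\begin{equation}\label{incl}
D\setminus(A\times\{0\})\subset U_j\subset D_j\setminus(A\times\{0\}).
\end{equation}
In particular,
\begin{equation}\label{small}
|U_j\setminus D|\to0,\qquad\HH^{n-1}(U_j\cap\{\xi_n=0\})\to0 .
\end{equation}
The boundary of $\Om_j$ is flat near $K$, and $y_0$ is locally bi-Lipschitz away from $K$. By Proposition \ref{prop:fold}, $y_0$ belongs to $\bbY$ and satisfies assertion i) on every $\Om_j$.

\textbf{Step 2: deformations of low energy.} Let
\[
W_0(F):=|F|^{p+1}+(\det F)^r+\frac1{\det F}+\frac{|F|^{nq}}{(\det F)^q}\qquad\text{if }\det F>0,
\]
and $W_0(F):=+\infty$ otherwise. Let $\Lambda:=\sup_j(|\Om_j|+|U_j|)<\infty$. Denote by $\mathcal Y_j$ the set of admissible deformations $y$ of $\Om_j$ with $y=y_0$ on $\partial\Om_j$ and
\[
\int_{\Om_j}W_0(\nabla y)\,dx\le\int_{\Om_j}W_0(\nabla y_0)\,dx+\frac\Lambda j .
\]
We claim that
\begin{equation}\label{rigid}
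\limsup_{j\to\infty}\ \sup_{y\in\mathcal Y_j}\mathcal R(y,\Om_j)\le C_0 .
\end{equation}
Let $y^j\in\mathcal Y_j$, and extend $y^j$ by $y_0$ to a ball $B$ that compactly contains all the $\Om_j$. Then
\begin{equation}\label{upper}
\limsup_{j\to\infty}\int_BW_0(\nabla y^j)\,dx\le\int_BW_0(\nabla y_0)\,dx<\infty .
\end{equation}
The sequence is thus bounded in $W^{1,p+1}(B;\R^n)$. Any weak limit point is continuous, and it agrees with $y_0$ outside the nowhere dense set $y_0^{-1}(D)$. Hence $y^j\to y_0$ weakly.

The function $W_0(F)-|F|^{p+1}$ is polyconvex, and its integral is weakly lower semicontinuous. So \eqref{upper} gives $\limsup_j\|\nabla y^j\|_{L^{p+1}}\le\|\nabla y_0\|_{L^{p+1}}$, and the convergence is strong. Therefore $\det\nabla y^j\to\det\nabla y_0$ in $L^1(B)$. Moreover $\sgn y^j_n\to\sgn(y_0)_n$ almost everywhere, because $(y_0)_n\ne0$ almost everywhere. We conclude that
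\[
\mathcal R(y^j,\Om_j)\le\mathcal R(y^j,B)\to\mathcal R(y_0,B)\le C_0,
\]
which proves \eqref{rigid}.

By \eqref{small} and \eqref{rigid} we can fix $j$ such that $\Om:=\Om_j$, $U:=U_j$ and $\mathcal Y:=\mathcal Y_j$ satisfy
\begin{equation}\label{choice}
\sup_{y\in\mathcal Y}\mathcal R(y,\Om)+|U\setminus D|\le\delta L,\qquad\HH^{n-1}(U\cap\{\xi_n=0\})\le\delta .
\end{equation}
By Lemma \ref{lem:bv}, $\Om^y=U$ for all $y\in\bbY_0$.

\textbf{Step 3: the energy.} Let $\vartheta(z):=3z^2-2z^3$ for $z\in[0,1]$, with $\vartheta=0$ for $z<0$ and $\vartheta=1$ for $z>1$. Then $|\vartheta'|\le\sqrt{2\Phi}$, and $d_{1,2}=1$. Define
\[
W(F,z):=jW_0(F)+\frac1L\,\vartheta(z)(1-\det F).
\]
The last term is affine in $\det F$, and it is of lower order than $(\det F)^r$. Hence assertion ii) holds. We split $\FF^{\rm bulk}(y,\zeta)=\mathcal E(y)+\mathcal C(y,\zeta)$, where
\[
\mathcal E(y):=j\int_\Om W_0(\nabla y)\,dx,\qquad\mathcal C(y,\zeta):=\frac1L\int_U\vartheta(\zeta)\,(\det\nabla y^{-1}-1)\,d\xi .
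\]
Note that $|\mathcal C|\le\Lambda$. A change of variables gives $\mathcal R(y,\Om)=\int_U|\det\nabla y^{-1}-1+\frac12\sgn\xi_n|\,d\xi$. By \eqref{choice}, for every state with $y\in\mathcal Y$,
\begin{equation}\label{load}
|\mathcal C(y,\zeta)+\mathcal L(\zeta)|\le\delta,\qquad\text{where}\quad\mathcal L(\zeta):=\frac1{2L}\int_{A\times(-L,L)}\vartheta(\zeta)\sgn\xi_n\,d\xi .
\end{equation}

\textbf{Step 4: diffuse fields do not jump across $A\times\{0\}$.} We claim that every bounded $v\in W^{1,2}(U)$ satisfies
\begin{equation}\label{fibre}
\int_A\int_0^L|v(\xi',t)-v(\xi',-t)|\,dt\,d\xi'\le L\int_U|\nabla v|\,d\xi .
\end{equation}
If $v$ is locally Lipschitz in $U$ and continuous on $\R^n$, this follows from \eqref{incl} by integration along vertical segments. In general, $w:=v\circ y_0$ belongs to $W^{1,3/2}(\Om)$. Indeed, $y_0$ is locally bi-Lipschitz in $\Om$, and H\"older's inequality gives
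\[
\int_\Om|\nabla w|^{3/2}\,dx\le\|\nabla v\|_{L^2(U)}^{3/2}\Big(\int_\Om\frac{|\nabla y_0|^6}{(\det\nabla y_0)^3}\,dx\Big)^{1/4}<\infty .
\]
As $\Om$ is Lipschitz, there are $w_i\in C^\infty(\R^n)$ converging to $w$ in $W^{1,3/2}(\Om)$. The functions $w_i\circ y_0^{-1}$ satisfy \eqref{fibre}, and
\[
\|w_i\circ y_0^{-1}-v\|_{W^{1,1}(U)}\le\int_\Om|w_i-w|\det\nabla y_0+|\nabla w_i-\nabla w|\,|\cof\nabla y_0|\,dx\to0 .
\]
This proves \eqref{fibre}. Applying it to $v=\vartheta(\zeta)$, we get
\begin{equation}\label{half}
\mathcal L(\zeta)\le\frac12\int_U\sqrt{2\Phi(\zeta)}\,|\nabla\zeta|\,d\xi\le\frac12\MM_\eps(\zeta,U)\qquad\text{for all }\zeta\in W^{1,2}(U;\bbB),\ \eps>0 .
\end{equation}

\textbf{Step 5: conclusion.} By the direct method, $\mathcal E$ has a minimizer $y^*$ on $\bbY_0$. Clearly $y^*\in\mathcal Y$. Let $e:=\mathcal E(y^*)$. The field $\zeta^*:=\chi_{\{\xi_n>0\}}$ satisfies $\mathcal L(\zeta^*)=1/2$. The functional $\FF_0$ has a minimizer by \cite[Theorem 2.2]{GKMS}, and \eqref{choice} and \eqref{load} give
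\begin{equation}\label{sharp}
\min\FF_0\le\FF_0(y^*,\zeta^*)\le e-\tfrac12+2\delta=e-\tfrac38 .
\end{equation}

Let now $(y_\eps,\zeta_\eps)$ minimize $\FF_\eps$. Its energy is at most $\FF_\eps(y^*,0)=e$. Hence $\mathcal E(y_\eps)\le e+\Lambda$, so that $y_\eps\in\mathcal Y$. Since $\mathcal E(y_\eps)\ge e$, we obtain from \eqref{half} and \eqref{load} that
\[
2\mathcal L(\zeta_\eps)\le\MM_\eps(\zeta_\eps,U)\le-\mathcal C(y_\eps,\zeta_\eps)\le\mathcal L(\zeta_\eps)+\delta .
\]
Thus every minimizer of every $\FF_\eps$ lies in the set of states
\[
\{(y,\zeta)\mid y\in\mathcal Y,\ \mathcal L(\zeta)\le\delta\},
\]
which is closed under the convergence \eqref{conv}. On this set, \eqref{load} gives $\FF^{\rm bulk}\ge e-2\delta=e-\frac18$. Comparing with \eqref{sharp}, we obtain iii) and iv).
\end{proof}

\begin{remark}\label{rem:edge}
In this example one may replace $\Gamma_0=\partial\Om$ by $\Gamma_0=\partial\Om\setminus K$ without changing $\bbY_0$, because $\HH^{n-1}(K)=0$. Then $y_0$ is locally Lipschitz on $\Gamma_0$. The only hypothesis of Theorem \ref{th:main}(b) that fails is the second condition in \eqref{B1}.
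\end{remark}

\end{document}
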